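# A short proof of the sharp failure rate for the bootstrap particle filter

Claude

*Autonomous unpublished manuscript*

**Abstract:** Bickel, Li and Bengtsson (2008) showed that the largest of $n$ importance weights in a high-dimensional particle filter satisfies $E(1/w_{(n)})-1\sim\sqrt{2\log n}/\tau$, where $\tau^2$ is the variance of the log-likelihood. Their proof rests on large deviation expansions for the distribution function and the density of a sum. We give a proof that uses no such expansion, no local limit theorem and no characteristic function. Redrawing one coordinate of one particle reduces the problem to the first-order size of an expected maximum. The argument covers general independent sums and the Gaussian filter together, and for the latter it removes a factor $\log d$ from the growth condition.

*Keywords and phrases:* effective dimension, exchangeable pairs, importance sampling, particle filter, weight collapse.

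## Contents

1. Introduction
2. Model setting
3. Independent sums and the Gaussian case

Appendix

References

## 1. Introduction

The bootstrap particle filter [9] turns a sample from a prior distribution into an approximate sample from the posterior by weighting each draw with its likelihood. In a large system one draw tends to receive nearly all of the weight. Bengtsson, Bickel and Li [2] proved this collapse in dimension $d$ for sample sizes with $\log n=o(d^{\kappa})$, $\kappa<1/3$. Bickel, Li and Bengtsson [3] reached the range $\log n\log d=o(d)$ and established the exact rate,

$$E(1/w_{(n)})-1\sim\frac{\sqrt{2\log n}}{\tau}. \tag{1}$$

These asymptotics have been applied to geophysical filters [11], to other proposal distributions [12] and to variational inference [7]. General sample size criteria in terms of divergences are given in [1, 5], but they do not yield (1). We know of no proof of (1) in the generality of [3] other than the original one.

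The difficulty is that (1) is a local statement. It counts particles whose log-likelihood is within $O(1)$ of the best one, about $\sqrt{2\log n}$ standard deviations into the tail. Accordingly, [3] quotes two expansions of Cramér type, one for the distribution function and one for the density. It then controls the resulting power series term by term and integrates against the law of the extreme value over three regions.

We never approximate the density. An elementary inequality, obtained by exchanging one coordinate with an independent copy, shows that the left side of (1) is asymptotically $\tau^{-2}$ times the expected maximum of the centered log-likelihoods. That maximum is needed only to first order, so exponential moments suffice. Beyond elementary tools, we quote only Bernstein's inequality for bounded variables.

The ingredients have well-known precedents. Gaussian integration by parts relates mean energy to Gibbs weights in spin glass theory [14], and exchangeable pairs are Stein's substitute for integration by parts [13]. Small increments are used to obtain local information in the concentration inequality approach to Stein's method [6] and by Röllin and Ross [10]. Our estimate of the expected maximum combines the usual exponential maximal inequality [4] with the idea behind the lower bound of the Gärtner–Ellis theorem [8].

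Section 2 fixes the notation. Section 3 states a general proposition and deduces Propositions 3.1–3.3 of [3] from it. The general proposition is proved in the Appendix.

## 2. Model setting

### 2.1. *The particle filter*

As in [3], we study a single Bayes update. Particles $X_1,\dots,X_n$ are drawn from the prior, independently of each other and of the data $Y$. Let $L_i$ equal $-\log p(Y|X_i)$ up to an additive function of $Y$, so that the weights are $w_i=e^{-L_i}/\sum_\ell e^{-L_\ell}$. Let $I$ be the first index at which $L_i$ is smallest. The largest weight is then

$$w_{(n)}=\frac1{1+T},\qquad T=\sum_{i\ne I}e^{-(L_i-L_I)}. \tag{2}$$

### 2.2. *Monte Carlo scheme*

We suppose that $Y=(y_1,\dots,y_d)$ and

$$L_i=\sum_{j=1}^d\xi_{ij},\qquad \xi_{ij}=f_j(y_j,X_{ij}),\qquad E(\xi_{ij}|Y)=0.$$

Here all the $y_j$ and $X_{ij}$ are independent, and the law of $X_{ij}$ does not depend on $i$. The centering does not affect the weights. Constant $y_j$ are allowed, in which case the $L_i$ are independent copies of an arbitrary sum of independent centered variables. Limits are taken along a sequence of such schemes, and every quantity not declared fixed may vary along it. Put

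$$a=\sqrt{2\log n},\qquad \tau^2=\operatorname{Var}(L_1)\in(0,\infty).$$

Let $(X'_{ij})$ be a copy of $(X_{ij})$, independent of everything else, and define

$$\Delta_{ij}=f_j(y_j,X_{ij})-f_j(y_j,X'_{ij}),\qquad v(h)=\frac12\sum_{j=1}^dE\big[\Delta_{1j}^2;\,|\Delta_{1j}|\le h\big].$$

For each $i$, the $\Delta_{ij}$ are independent and symmetric. The function $v(h)$ increases to $\tau^2$ as $h\to\infty$. It is the part of the variance carried by changes of size at most $h$.

## 3. Independent sums and the Gaussian case

**Proposition 3.1.** *Suppose that $n\to\infty$ and that, for some $K\ge1$ (not necessarily fixed),*

C1: *$\sum_jE|\xi_{1j}|^k\le k!\,K^{k-2}\tau^2$ for all $k\ge3$;*

C2: *$K^2\log(n+\tau)/v(h)\to0$ for every fixed $h>0$;*

C3: *$\operatorname{Var}(L_1|Y)/\tau^2\xrightarrow{P}1$.*

*Then $E(T)\sim\sqrt{2\log n}/\tau$ and $w_{(n)}\xrightarrow{P}1$.*

No density is assumed, and C3 is automatic when $Y$ is constant. The first consequence contains the main result of [3].

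**Proposition 3.2.** *Let $\xi_1,\dots,\xi_d$ be independent centered variables with variances $\sigma_j^2$ and densities bounded by $M$, such that $|E\xi_j^k|\le k!\,\gamma^{k-2}\sigma_j^2$ for $k\ge3$. Put $B^2=\sum_j\sigma_j^2$, and let $S_{(1)}\le\dots\le S_{(n)}$ be the order statistics of $n$ independent copies of $B^{-1}\sum_j\xi_j$. For fixed $\sigma>0$, set $T_{n,d}=\sum_{\ell=2}^ne^{-\sigma\sqrt d(S_{(\ell)}-S_{(1)})}$. If $n,d\to\infty$ and*

$$M^2\gamma^2\log(n+d)/d\to0, \tag{3}$$

*then*

$$\sqrt{\frac{\sigma^2d}{2\log n}}\;E(T_{n,d})\to1.$$

In [3, Proposition 3.1], $M$ is fixed and $\log n\log d/d\to0$. The moment parameters are described there as constants, and are allowed to be of order $\sqrt{\log d}$ in the application. Condition (3) holds in both cases. For bounded $\gamma$ it asks only that $\log n/d\to0$.

Some bound on $\gamma$ must be understood in [3]. Indeed, if $\xi_1$ is a centered exponential variable whose scale tends to infinity with $n$ and $d$ fixed, then $E(T_{n,d})\to(n-1)/(1+\sigma\sqrt d)$.

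*Proof of Proposition 3.2.* We apply Proposition 3.1 to the summands $c\xi_j$, where $c=\sigma\sqrt d/B$. Then $\tau=\sigma\sqrt d$ and $T=T_{n,d}$.

For odd $k$ we have $E|\xi_j|^k\le(E\xi_j^{k-1}E\xi_j^{k+1})^{1/2}\le k!(2\gamma)^{k-2}\sigma_j^2$, so C1 holds with $K=\max(1,2c\gamma)$. Also $\sigma_j^4\le E\xi_j^4\le24\gamma^2\sigma_j^2$. This gives $c\gamma\ge\sigma/5$, and hence $K=O(c\gamma)$.

Fix $h>0$. At least $d/2$ of the $c\xi_j$ have variance at most $2\sigma^2$, and each of these lies in $[-2\sigma,2\sigma]$ with probability at least $1/2$. Cut this interval into $N=\lceil4\sigma/h\rceil$ equal pieces. One piece has probability at least $1/(2N)$, so $P(|\Delta_{1j}|\le h)\ge p:=1/(2N)^2$. The density of $\Delta_{1j}$ is at most $M/c$, so $P(|\Delta_{1j}|\le pc/(4M))\le p/2$. Therefore

$$v(h)\ge\frac d4\cdot\frac p2\Big(\frac{pc}{4M}\Big)^2 .$$

Thus $K^2/v(h)=O(M^2\gamma^2/d)$, and (3) gives C2. $\square$

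We turn to the Gaussian filter. Let $Y=HX_0+\varepsilon$, where $X_0,\dots,X_n$ are independent draws from a Gaussian prior and $\varepsilon$ is independent nondegenerate Gaussian noise. After centering and whitening, the prior has mean zero and $\varepsilon$ is standard normal. Let $\lambda_1^2,\dots,\lambda_{d'}^2$ be the nonzero eigenvalues of $\operatorname{cov}(HX_0)$.

We allow the likelihood to be raised to a fixed power $\alpha>0$, the ordinary filter being $\alpha=1$. In an eigenbasis of $\operatorname{cov}(HX_0)$, the exponent $\frac\alpha2\|Y-HX_i\|^2$ equals $\sum_{j\le d'}\xi_{ij}$ up to a function of $Y$, where

$$\xi_{ij}=\alpha\Big(\frac{\lambda_j^2}2(Z_{ij}^2-1)-\lambda_jy_jZ_{ij}\Big),\qquad \tau^2=\alpha^2\sum_{j=1}^{d'}\Big(\lambda_j^2+\frac32\lambda_j^4\Big). \tag{4}$$

The variables $Z_{ij}\sim N(0,1)$ and $y_j\sim N(0,1+\lambda_j^2)$ are all independent.

**Proposition 3.3.** *In the Gaussian filter, suppose that the $\lambda_j$ have a fixed upper bound, that $n\to\infty$, and that $\log n/\sum_j\lambda_j^2\to0$. Then*

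$$\frac{\tau E(T)}{\sqrt{2\log n}}\to1,\qquad \frac{\tau E(T|Y)}{\sqrt{2\log n}}\xrightarrow{P}1,\qquad w_{(n)}\xrightarrow{P}1 .$$

*Proof.* Note that $\log(n+\tau)=o(\tau^2)$. For a fixed $C$ we have $|\xi_{1j}|\le C\lambda_j(1+V_j)$, where $V_j=Z_{1j}^2+y_j^2/(1+\lambda_j^2)$ is exponential with mean 2. Hence $E|\xi_{1j}|^k\le k!(3C\lambda_j)^k$, and C1 holds with a fixed $K$. Next,

$$\Delta_{1j}=\tfrac12\alpha\lambda_j\,(Z_{1j}-Z'_{1j})\,\big(\lambda_j(Z_{1j}+Z'_{1j})-2y_j\big)$$

is a product of two independent centered normal variables. It therefore has the law of $s_jG_1G_2$, where $G_1,G_2$ are independent standard normals, $\sum_js_j^2=2\tau^2$, and the $s_j$ have a fixed bound $s$. So $v(h)\ge\tau^2E[G_1^2G_2^2;|G_1G_2|\le h/s]$, which gives C2. Finally, $\operatorname{Var}(L_1|Y)=\alpha^2\sum_j(\lambda_j^4/2+\lambda_j^2y_j^2)$ has mean $\tau^2$ and variance $O(\tau^2)$, which gives C3.

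Proposition 3.1 now yields the first and third assertions. For the second, apply it with $Y$ held fixed, along the subsequences provided by Lemma A.3. $\square$

Proposition 3.3 contains Propositions 3.2 and 3.3 of [3], without their factor $\log d'$. To compare notation, the variable $T_{n,d'}$ of [3] is our $T$ with $\alpha=2$, for which $\tau^2=2\sum_j(3\lambda_j^4+2\lambda_j^2)$. This sum is the $\tau_{d'}^2$ of [3, Proposition 3.3]. The factor $1/d'$ from their assumption A2 must be omitted there, since otherwise the hypothesis could not hold. Thus collapse occurs as soon as $\log n$ is small compared with the effective dimension $\sum_j\lambda_j^2$.

## Appendix

The proof of Proposition 3.1 uses two lemmas. The first estimates expected maxima, and the second contains the exchange argument. We assume the hypotheses of the proposition throughout. Since $v(h)\le\tau^2$, C2 implies $Ka/\tau\to0$.

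**Lemma A.1.** (i) *$-EL_I\sim a\tau$.*

(ii) *If $h/K\to\infty$ and $R_i=\sum_j\Delta_{ij}1\{|\Delta_{ij}|>h\}$, then $v(h)\sim\tau^2$ and $ER_I=o(a\tau)$.*

*Proof.* Since $E|\Delta_{1j}|^k\le2^kE|\xi_{1j}|^k$, C1 with $k=3$ gives

$$\operatorname{Var}(R_1)=2(\tau^2-v(h))\le48K\tau^2/h=o(\tau^2).$$

For a centered variable $W$,

$$\big|\log Ee^W-\tfrac12EW^2\big|\le E|W|^3e^{2|W|}. \tag{5}$$

To see this, put $x=E(e^W-1-W)$. Taylor's formula gives $0\le x\le\frac12EW^2e^{|W|}$ and $|x-\frac12EW^2|\le\frac16E|W|^3e^{|W|}$. Moreover $0\le x-\log(1+x)\le x^{3/2}\le2^{-3/2}E|W|^3e^{2|W|}$, the last step by Jensen's inequality.

Let $U_i$ stand for one of $-L_i/\tau$, $R_i/\tau$ or $-R_i/\tau$, and fix $t>0$. Then $taU_1$ is a sum of independent centered terms $W_j$. Expanding the exponential and using C1, we get

$$\sum_jE|W_j|^3e^{2|W_j|}\le2t^2a^2\sum_{k\ge3}k^3(4tKa/\tau)^{k-2}=o(a^2). \tag{6}$$

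By Jensen's inequality, (5) and (6),

$$E\max_iU_i\le\frac{\log(nEe^{taU_1})}{ta}=a\Big(\frac1{2t}+\frac t2\operatorname{Var}(U_1)+o(1)\Big).$$

Taking $U_i=\pm R_i/\tau$ and $t$ arbitrarily large proves (ii). Taking $U_i=-L_i/\tau$ and $t=1$ proves the upper bound in (i).

For the lower bound, keep $U_i=-L_i/\tau$ and apply (5) conditionally on $Y$. By (6), Markov's inequality and C3,

$$E(e^{taU_1}|Y)=\exp\{a^2(t^2/2+o_p(1))\}.$$

Fix $0<\eta<1/2$ and put $b=1-2\eta$. Considering the cases $ba<U_1<a$, $U_1\le ba$ and $U_1\ge a$ gives

$$e^{(1-\eta)aU_1}\le e^{(1-\eta)a^2}1\{U_1>ba\}+e^{\eta ba^2}e^{baU_1}+e^{-\eta a^2}e^{aU_1}.$$

Given $Y$, the left side has mean $\exp\{a^2(b+\eta^2+o_p(1))/2\}$. Each of the last two terms has mean $\exp\{a^2(b+o_p(1))/2\}$, which is negligible in comparison. Since $n=e^{a^2/2}$, it follows that

$$nP(U_1>ba|Y)\ge\exp\{a^2(\eta^2+o_p(1))/2\}\xrightarrow{P}\infty .$$

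The $U_i$ are i.i.d. given $Y$, so $P(\max_iU_i>ba)\to1$. As $\max_iU_i\ge-|U_1|$ always, we obtain $E\max_iU_i\ge(b-o(1))a-1$. Since $a\to\infty$ and $\eta$ is arbitrary, (i) follows. $\square$

We now introduce a power $\beta$ of the likelihood and a cutoff $h$. Define

$$u_i=e^{-\beta(L_i-L_I)},\qquad T(\beta)=\sum_{i\ne I}u_i,$$

$$D_{ij}=\Delta_{ij}1\{|\Delta_{ij}|\le h\},\qquad m(h)=-E\sum_jD_{Ij}.$$

We shall use Bernstein's inequality [4, Chapter 2]: a sum of independent centered variables, each at most $b$ in absolute value and with total variance at most $V$, exceeds $x$ in absolute value with probability at most $2\exp\{-x^2/(2V+2bx/3)\}$.

**Lemma A.2.** *If $0<\beta\le1$, $\beta h\to0$ and $\log(n+\tau)=o(\beta^2v(h))$, then*

$$\frac{m(h)}{v(h)}=(1+o(1))\,\beta ET(\beta)+o(1/\tau). \tag{7}$$

*Proof.* Fix $i$ and $j$. Write $D=D_{ij}$ and $D^\pm=\max(\pm D,0)$, and split $u_i=\chi+r$, where $\chi=1\{i=I\}$ and $r=u_i1\{i\ne I\}$.

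Exchange $X_{ij}$ with $X'_{ij}$. This preserves the joint law, sends $D$ to $-D$ and $L_i$ to $L_i-\Delta_{ij}$, and leaves the other $L_\ell$ unchanged. The new value $u_i'$ of $u_i$ is always at most 1. If $i\ne I$, the new minimum is at most the old $L_I$, so $u_i'\le e^{\beta\Delta_{ij}}u_i$. Hence $u_i'\le\chi+e^{\beta\Delta_{ij}}r$, and for either choice of sign

$$E\big[D^{\mp}(\chi+r)\big]=E\big[D^{\pm}u_i'\big]\le E\big[D^{\pm}(\chi+e^{\beta D}r)\big].$$

These two inequalities rearrange to

$$E\big[rD\min(1,e^{\beta D})\big]\le-E[\chi D]\le E\big[rD\max(1,e^{\beta D})\big].$$

Summing over $i$ and $j$ gives

$$E\sum_{i\ne I}u_i\underline A_i\le m(h)\le E\sum_{i\ne I}u_i\overline A_i, \tag{8}$$

where $\underline A_i=\sum_jD_{ij}\min(1,e^{\beta D_{ij}})$ and $\overline A_i=\sum_jD_{ij}\max(1,e^{\beta D_{ij}})$.

It remains to replace these sums by their means. Write $v=v(h)=\sum_jE(D_{ij}^+)^2$. By the symmetry of $D_{ij}$,

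$$E\underline A_i=\sum_jE\big[D_{ij}^+(1-e^{-\beta D_{ij}^+})\big],\qquad E\overline A_i=\sum_jE\big[D_{ij}^+(e^{\beta D_{ij}^+}-1)\big].$$

Both means are $(1+o(1))\beta v$, because $\beta h\to0$.

Let $A_i$ be either sum. Eventually its independent terms are bounded by $2|D_{ij}|\le2h$, so $\operatorname{Var}(A_i)\le8v$. For fixed $0<\eta<1$, Bernstein's inequality gives

$$P(|A_i-EA_i|>\eta\beta v)\le2e^{-\eta^2\beta^2v/20}.$$

On this exceptional event we use $u_i\le1$ and the Cauchy–Schwarz inequality. The result is

$$E\sum_{i\ne I}u_i|A_i-EA_i|\le\eta\beta v\,ET(\beta)+4n\sqrt v\,e^{-\eta^2\beta^2v/40}.$$

The last term is $o(v/\tau)$, since $v\ge\beta^2v\to\infty$ and $n\tau\le(n+\tau)^2=e^{o(\beta^2v)}$. As $\eta$ is arbitrary, both bounds in (8) equal $(1+o(1))\beta vET(\beta)+o(v/\tau)$. $\square$

In (7), the ratio $m(h)/v(h)$ does not involve $\beta$, and $\beta ET(\beta)$ does not involve $h$. We may therefore lower $\beta$ first, and then raise $h$ until the cutoff has no effect.

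*Proof of Proposition 3.1.* By C2 we can let $\delta\to0$ so slowly that $K^2\log(n+\tau)=o(\delta^4v(\delta))$. Put $\beta=\delta^2/K$ and $h=K/\delta$. Since $v$ is nondecreasing, Lemma A.2 applies to each of the pairs $(1,\delta)$, $(\beta,\delta)$ and $(\beta,h)$. Writing $x\approx y$ for $x=(1+o(1))y+o(1/\tau)$, we obtain

$$E(T)\approx\frac{m(\delta)}{v(\delta)}\approx\beta ET(\beta)\approx\frac{m(h)}{v(h)} .$$

Given $Y$ and $(X_{ij})$, the index $I$ is determined and each $f_j(y_j,X'_{ij})$ has mean zero. Hence $E\sum_j\Delta_{Ij}=EL_I$, that is, $m(h)=-EL_I+ER_I$. Lemma A.1 gives $m(h)\sim a\tau$ and $v(h)\sim\tau^2$. Therefore $E(T)\sim a/\tau$. This tends to zero, so $w_{(n)}\xrightarrow{P}1$ by (2). $\square$

The assumption $n\to\infty$ was used only for the lower bound in Lemma A.1(i). The conclusion $w_{(n)}\xrightarrow{P}1$ in Propositions 3.1 and 3.3 thus holds for bounded $n\ge2$ as well.

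The last lemma is needed only for the conditional assertion of Proposition 3.3. We place all the schemes on one probability space, and a subscript $Y$ marks quantities computed conditionally on $Y$.

**Lemma A.3.** *Every subsequence has a further subsequence along which, almost surely, $\tau_Y\sim\tau$ and the scheme with $Y$ held fixed satisfies C1–C3.*

*Proof.* By C3, $\tau_Y/\tau\xrightarrow{P}1$. By C1, the variable

$$Q=\sum_{k\ge3}\frac{\sum_jE_Y|\xi_{1j}|^k}{k!\,(2K)^{k-2}\tau^2}$$

has mean at most 1. So C1 holds conditionally with $K_Y=2K\max(1,Q\tau^2/\tau_Y^2)=O_p(K)$.

For fixed $h$, $v_Y(h)$ is a sum of independent terms in $[0,h^2]$. Its mean is $v(h)\to\infty$ and its variance is at most $h^2v(h)$, so $v_Y(h)/v(h)\xrightarrow{P}1$. Hence $K_Y^2\log(n+\tau_Y)/v_Y(h)\xrightarrow{P}0$.

Pass to a subsequence along which this convergence, for $h=1,\frac12,\frac13,\dots$, and that of $\tau_Y/\tau$ hold almost surely. Monotonicity of $v_Y$ gives C2 for every $h$, and C3 is automatic. $\square$

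## References

[1] Agapiou, S., Papaspiliopoulos, O., Sanz-Alonso, D. and Stuart, A. M. (2017). Importance sampling: intrinsic dimension and computational cost. *Statist. Sci.* **32** 405–431.

[2] Bengtsson, T., Bickel, P. and Li, B. (2008). Curse-of-dimensionality revisited: collapse of the particle filter in very large scale systems. *IMS Collections* **2** 316–334. arXiv:0805.3034.

[3] Bickel, P., Li, B. and Bengtsson, T. (2008). Sharp failure rates for the bootstrap particle filter in high dimensions. *IMS Collections* **3** 318–329. arXiv:0805.3287.

[4] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

[5] Chatterjee, S. and Diaconis, P. (2018). The sample size required in importance sampling. *Ann. Appl. Probab.* **28** 1099–1135.

[6] Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer.

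[7] Daudel, K., Benton, J., Shi, Y. and Doucet, A. (2023). Alpha-divergence variational inference meets importance weighted auto-encoders: methodology and asymptotics. *J. Mach. Learn. Res.* **24**. arXiv:2210.06226.

[8] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.

[9] Gordon, N. J., Salmond, D. J. and Smith, A. F. M. (1993). Novel approach to nonlinear/non-Gaussian Bayesian state estimation. *IEE Proc. F* **140** 107–113.

[10] Röllin, A. and Ross, N. (2015). Local limit theorems via Landau–Kolmogorov inequalities. *Bernoulli* **21** 851–880.

[11] Snyder, C., Bengtsson, T., Bickel, P. and Anderson, J. (2008). Obstacles to high-dimensional particle filtering. *Mon. Weather Rev.* **136** 4629–4640.

[12] Snyder, C., Bengtsson, T. and Morzfeld, M. (2015). Performance bounds for particle filters using the optimal proposal. *Mon. Weather Rev.* **143** 4750–4761.

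[13] Stein, C. (1986). *Approximate Computation of Expectations*. IMS, Hayward, CA.

[14] Talagrand, M. (2003). *Spin Glasses: A Challenge for Mathematicians*. Springer.
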